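\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}

\title{On Constituents of Symmetric and Exterior Squares\\ of Staircase Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be the irreducible complex representation of the symmetric group $S_n$ indexed by the staircase partition $(m,m-1,\dots,1)$. We determine all irreducible constituents of $\Sym^2V$ and of $\Lambda^2V$, for every $m$. The symmetric square contains every irreducible representation, apart from the sign representation when $m\equiv2\pmod 4$. The exterior square misses at most five irreducible representations, which we list. This proves the two refinements of Saxl's conjecture proposed by Bessenrodt and Bowman, and strengthens the recent theorem that $V\otimes V$ contains every irreducible representation. No computer calculation is used.
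\end{abstract}

\section{Introduction}

Let $\rho_m=(m,m-1,\dots,1)$ be the staircase partition of $n=n_m=\binom{m+1}{2}$. For a partition $\lambda$ of $n$, let $V_\lambda$ be the corresponding irreducible complex representation of $S_n$. The tensor square of $V_{\rho_m}$ is the direct sum of its symmetric square and its exterior square. We find the irreducible constituents of both summands.

\begin{theorem}\label{thm:sym}
Let $m\geq3$ and $\lambda\vdash n=n_m$. Then $V_\lambda$ fails to occur in $\Sym^2V_{\rho_m}$ if and only if $\lambda=(1^n)$ and $m\equiv2\pmod4$.
\end{theorem}

For the exterior square, the list of exceptions is a little longer.

\begin{theorem}\label{thm:alt}
Let $m\geq3$ and $\lambda\vdash n=n_m$. Then $V_\lambda$ fails to occur in $\Lambda^2V_{\rho_m}$ if and only if one of the following holds:
\begin{enumerate}
\item $\lambda=(n)$, $(n-1,1)$ or $(n-2,2)$,
\item $\lambda=(1^n)$ and $m\not\equiv2\pmod4$,
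\item $\lambda=(2,2,2)$ and $m=3$.
\end{enumerate}
\end{theorem}

The case $m=1$ is trivial. For $m=2$ we have $\Sym^2V_{(2,1)}\cong V_{(3)}\oplus V_{(2,1)}$ and $\Lambda^2V_{(2,1)}\cong V_{(1^3)}$.

Heide, Saxl, Tiep and Zalesski \cite{HSTZ} showed that, for most finite simple groups of Lie type, the square of the Steinberg character contains every irreducible character. In 2012 Saxl conjectured that $V_{\rho_m}$ has the same property for $S_n$; see \cite{PPV}. Ikenmeyer \cite{Ike} treated the partitions comparable with $\rho_m$ in the dominance order, and further progress was made in \cite{Bes,HR,Li,LS}. The conjecture was proved in 2026 by OpenAI, by means of a cyclic submodule $W_m$ of the tensor square whose definition we recall in Section~\ref{sec:prelim}. Slonim \cite{Slo} has given an exposition.

\begin{theorem}[OpenAI \cite{OAI}]\label{thm:saxl}
For every $m\geq1$ and every $\lambda\vdash n_m$, the representation $V_\lambda$ occurs in $W_m$, and hence in $V_{\rho_m}\otimes V_{\rho_m}$.
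\end{theorem}

This theorem does not say in which half of the tensor square a given constituent lies. The multiplicities in the two halves are called symmetric and antisymmetric Kronecker coefficients. The symmetric ones arise in geometric complexity theory \cite{BLMW}, and both are less well understood than ordinary Kronecker coefficients. Bessenrodt and Bowman studied them systematically and raised the following problem.

\begin{problem}[{\cite[Section 10]{BB}}]\label{prob}
Determine the irreducible constituents of $\Sym^2V_{\rho_m}$ and of $\Lambda^2V_{\rho_m}$.
\end{problem}

The answers they conjectured are exactly Theorems~\ref{thm:sym} and~\ref{thm:alt}. The first is their refinement of the Saxl conjecture \cite[Conjectures C and 10.2]{BB}, and the second is its companion in the same section. They located several families of constituents, including those with $n-\lambda_1$ small, the sign representation (first located in \cite{GIP}) and its neighbour. They also proved that $V_{\rho_m}$ occurs in its own symmetric square. Problem~\ref{prob} is recorded as open in \cite[Section 1.1]{Slo}. The analogous conjectures of \cite{BB} for non-triangular $n$ are not considered here.

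Let $\tau$ be the flip $v\otimes v'\mapsto v'\otimes v$. Problem~\ref{prob} asks for the minimal polynomial of $\tau$ on $\Hom_{S_n}(V_\lambda,V_{\rho_m}\otimes V_{\rho_m})$, and our theorems say that it is nearly always $x^2-1$. The module $W_m$ is stable under $\tau$. Writing $W_m^\pm$ for its two eigenspaces, we obtain most cases of the main theorems from the following result.

\begin{theorem}\label{thm:cyclic}
Let $m\geq3$ and $\lambda\vdash n=n_m$. Suppose that $\lambda$ has at least three rows and at least three columns, or that $\lambda=(2,1^{n-2})$. Then $V_\lambda$ occurs in both $W_m^+$ and $W_m^-$.
\end{theorem}

Our method comes from the work of Velmurugan \cite[Proposition 3.1]{Vel} on minimal polynomials of permutations, which builds on an argument of Giannelli and Law \cite[Proposition 3.5]{GL}. There, a constituent $\chi_{\mu^1}\times\dots\times\chi_{\mu^p}$ of the base group of a wreath product, with the $\mu^i$ not all equal, is moved by the cyclic top group. It therefore produces an induced module, in which all the required eigenvalues appear at once. The Littlewood--Richardson rule then reaches all but a few partitions. We apply this idea to the group $S_n\wr C_2$ acting on $V_{\rho_m}\otimes V_{\rho_m}$. The unequal pair consists of the sign character and the trivial character of a Young subgroup. The new difficulty is that the module must remain induced after we close it under the diagonal action of $S_n$. Proposition~\ref{prop:key} shows that this can be checked inside a small staircase, and we use it with staircases of three and six cells.

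We combine this with three constructions from \cite{OAI}: a specialization of determinants, the removal of a band from the staircase, and the evaluation of a band on $2\times2$ matrices. We need them in stronger forms, so we include proofs (Lemmas~\ref{lem:hankel}--\ref{lem:cut}). Theorem~\ref{thm:saxl} itself is not assumed.

Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:ingredients} contains the key proposition and the supporting lemmas. Theorem~\ref{thm:cyclic} is proved in Section~\ref{sec:cyclic}, and Theorems~\ref{thm:sym} and~\ref{thm:alt} in Section~\ref{sec:main}.

\section{Notation and Preliminaries}\label{sec:prelim}

All modules are finite dimensional over $\C$. We identify a partition with its Young diagram and write $\lambda'$ for the conjugate of $\lambda$. Our notation for symmetric functions follows \cite{Mac}. The Frobenius characteristic $\ch$ sends $V_\lambda$ to $s_\lambda$ and induction products to products. Tensoring with the sign character corresponds to the involution $\omega$. We write $f\geq g$ if $f-g$ is a nonnegative combination of Schur functions. By Young's rule,
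\begin{equation}\label{eq:young}
h_\gamma\geq s_\nu\iff\nu\trianglerighteq\gamma,\qquad\qquad e_\gamma\geq s_\nu\iff\nu\trianglelefteq\gamma',
\end{equation}
where $\trianglerighteq$ is the dominance order. Besides the Pieri rule, we use the following consequence of the Littlewood--Richardson rule, as in \cite[Lemma 3.4]{Vel}.

\begin{lemma}\label{lem:LR}
Let $\kappa\subseteq\lambda$. Let $\beta$ be the partition whose column lengths are those of $\lambda/\kappa$, and let $\nu$ be the partition whose row lengths are those of $\lambda/\kappa$. Then $s_\kappa s_\beta\geq s_\lambda$ and $s_\kappa s_\nu\geq s_\lambda$.
\end{lemma}

\begin{proof}
Filling each column of $\lambda/\kappa$ with $1,2,3,\dots$ from the top gives a Littlewood--Richardson tableau of weight $\beta$. The second inequality follows from the first by conjugation.
\end{proof}

We next fix models of the representations. Let $E$ be a vector space of sufficiently large finite dimension, with basis $x_1,x_2,\dots$. For a finite set $B$, the group $S_B$ acts on $E^{\otimes B}$ by permuting positions. We use the Hermitian inner product, linear in its first argument, for which the words in the letters $x_a$ are orthonormal. If $y$ and $z$ are tensors on disjoint sets of positions, their product on the union is written $y\cdot z$. Put
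\[
\xi_r=\sum_{\sigma\in S_r}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(r)},\qquad
v_\lambda=\xi_{\lambda'_1}\cdot\xi_{\lambda'_2}\cdots .
\]
For $\lambda\vdash|B|$, we realize $V_\lambda$ as the space of tensors of content $\lambda$ in $E^{\otimes B}$ that are killed by all the raising operators $x_{a+1}\mapsto x_a$ of $\mathfrak{gl}(E)$. By Schur--Weyl duality this is the Specht module generated by $v_\lambda$.

Let $F=E\otimes E$, with basis $x_{ab}=x_a\otimes x_b$. We identify $E^{\otimes B}\otimes E^{\otimes B}$ with $F^{\otimes B}$. The flip $\tau$ then replaces each letter $x_{ab}$ by $x_{ba}$. It commutes with $S_B$, and it fixes
\[
\Delta_r=\xi_r\otimes\xi_r\in F^{\otimes r}.
\]
If $Z$ is a $\tau$-stable module, $Z^+$ and $Z^-$ denote its eigenspaces for $1$ and $-1$.

Part (2) of the next lemma is the usual argument for the semigroup property of Kronecker coefficients; compare \cite{CHM,Res}.

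\begin{lemma}\label{lem:detect}\leavevmode
\begin{enumerate}
\item A submodule $Z$ of $F^{\otimes B}$ contains $V_\lambda$ if and only if $\langle L^{\otimes B}z,v_\lambda\rangle\neq0$ for some $z\in Z$ and some linear map $L:F\to E$.
\item Let $B_1,B_2$ be disjoint, and let $Z_1\subseteq F^{\otimes B_1}$ and $Z_2\subseteq F^{\otimes B_2}$ be submodules containing $V_\alpha$ and $V_\beta$ respectively. Then the $S_{B_1\cup B_2}$-module generated by $Z_1\cdot Z_2$ contains $V_{\alpha+\beta}$, where $\alpha+\beta=(\alpha_1+\beta_1,\alpha_2+\beta_2,\dots)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $Z$ contains $V_\lambda$ if and only if $\langle\varphi(Z),v_\lambda\rangle\neq0$ for some $S_B$-homomorphism $\varphi:F^{\otimes B}\to E^{\otimes B}$. These homomorphisms are the symmetric tensors in $\Hom(F,E)^{\otimes B}$, so they are spanned by the maps $L^{\otimes B}$. This gives (1).

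For (2), choose $z_i\in Z_i$ as in (1). Then $\langle L^{\otimes B_1}z_1,v_\alpha\rangle$ and $\langle L^{\otimes B_2}z_2,v_\beta\rangle$ are nonzero polynomial functions of $L$, so their product is nonzero. Since $v_\alpha\cdot v_\beta$ is a translate of $v_{\alpha+\beta}$, part (1) applies again.
\end{proof}

For a self-conjugate partition $\alpha$ with $d(\alpha)$ diagonal cells, put $\epsilon_\alpha=(-1)^{(|\alpha|-d(\alpha))/2}$. The following lemma recovers the known position of the sign representation \cite{GIP,BB}.

\begin{lemma}\label{lem:sign}
If $\alpha=\alpha'$, the unique copy of the sign representation in $V_\alpha\otimes V_\alpha$ is spanned by the alternating tensor $\delta_\alpha=\bigwedge_{(a,b)\in\alpha}x_{ab}$, and $\tau\delta_\alpha=\epsilon_\alpha\delta_\alpha$.
\end{lemma}

\begin{proof}
The tensor $\delta_\alpha$ has content $\alpha$ in each of the two indices. A raising operator in either index replaces a letter by one that is already present, and so kills $\delta_\alpha$. Hence $\delta_\alpha\in V_\alpha\otimes V_\alpha$. The flip exchanges the $|\alpha|-d(\alpha)$ off-diagonal letters in pairs.
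\end{proof}

From now on $n=n_m$ and $V=V_{\rho_m}$. As the set of positions we take the diagram
\[
D_m=\{(i,j): i,j\geq1,\ i+j\leq m+1\},
\]
so that $S_n=S_{D_m}$. Let $v_R\in V$ be obtained by placing $\xi_r$ on the row of length $r$, from left to right, for every $r$. Let $v_C\in V$ be obtained in the same way from the columns, read from top to bottom. Following \cite{Ike,OAI}, put
\[
w_m=v_R\otimes v_C,\qquad W_m=\C[S_n]\,w_m .
\]
The reflection $\iota:(i,j)\mapsto(j,i)$ is an element of $S_n$ that exchanges $v_R$ and $v_C$. Thus $\tau w_m=\iota w_m$, and $W_m$ is $\tau$-stable. We write $f_m^\pm=\ch W_m^\pm$.

Let $R_r$ be the row of $D_m$ of length $r$. For $1\leq k<m$, put
\[
Y_k=S_{R_m}\times\dots\times S_{R_{k+1}},\qquad I_k=R_k\cup\dots\cup R_1 .
\]
Let $M_k$ be the subspace of $V$ on which $Y_k$ acts by the sign character, and let $M_k'$ be the subspace fixed by $Y_k$. Removing a vertical or a horizontal strip of size $r$ from $\rho_r$ always leaves $\rho_{r-1}$. By the Pieri rule, $M_k$ and $M_k'$ are therefore both isomorphic to $V_{\rho_k}$ as $S_{I_k}$-modules. It follows that $M_k=\xi_m\cdots\xi_{k+1}\cdot V_{\rho_k}$, and so
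\begin{equation}\label{eq:MM}
M_k\otimes M_k=\Delta_m\cdots\Delta_{k+1}\cdot(V_{\rho_k}\otimes V_{\rho_k}).
\end{equation}
Since $\rho_m$ is self-conjugate, there is a linear automorphism $T$ of $V$ with $Tg=\sgn(g)gT$ for all $g\in S_n$. Put $\Theta=1\otimes T$. Then $\Theta$ maps $M_k\otimes M_k$ onto $M_k\otimes M_k'$. It sends each $S_n$-submodule or $S_{I_k}$-submodule $Z$ of $V\otimes V$ to a submodule with characteristic $\omega(\ch Z)$.

Finally, for $B\subseteq D_m$, let $P_B^+$ and $P_B^-$ be the orthogonal projections of $V$ onto the subspaces on which $S_B$ acts trivially and by the sign character, respectively. Put $Q_B=P_B^+\otimes P_B^-$. This is an orthogonal projection of $V\otimes V$.

\section{Ingredients for the proofs of the main theorems}\label{sec:ingredients}

We begin with our counterpart of \cite[Proposition 3.1]{Vel}. The group $Y_k\times Y_k$ acts on $M_k\otimes M_k'$ by the character $\sgn\times1$, and $\tau$ moves this character.

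\begin{proposition}\label{prop:key}
Let $1\leq k<m$. Let $N$ be a subspace of $M_k\otimes M_k'$ such that $Q_{B_0}N=0$ for every $k$-element subset $B_0$ of $I_k$. Then $X=\C[S_n]N$ is orthogonal to $\tau X$, so that
\[
X\oplus\tau X\cong\Ind_{S_n}^{S_n\times\langle\tau\rangle}X .
\]
In particular, $1+\tau$ embeds $X$ in $\Sym^2V$, and $1-\tau$ embeds $X$ in $\Lambda^2V$.
\end{proposition}

\begin{proof}
We claim that $Q_BN=0$ for every $m$-element subset $B$ of $D_m$. Suppose first that $B$ contains two cells of some row $R_r$ with $r>k$. Their transposition lies in $S_B$ and acts as $-1$ on $M_k$. Hence $P_B^+M_k=0$, and the claim follows. Otherwise $B$ has at most $m-k$ cells outside $I_k$, so it contains a $k$-element subset $B_0$ of $I_k$. Then $Q_BN=Q_BQ_{B_0}N=0$.

Since $Q_Bg=gQ_{g^{-1}B}$ for $g\in S_n$, the claim gives $Q_BX=0$ for all such $B$. In particular $Q_{R_m}X=0$. On the other hand, $\tau N$ lies in $M_k'\otimes M_k$, which is contained in the image of $Q_{R_m}$ because $S_{R_m}\leq Y_k$. Therefore $X\perp\tau N$. As $X$ is $S_n$-stable, $X\perp\tau X$. The remaining assertions follow from $X\cap\tau X=0$.
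\end{proof}

To use the proposition, we need to know that $X$ is large. Part (1) of the next lemma, and the method of proof, come from \cite[Section 3]{OAI}.

\begin{lemma}\label{lem:hankel}\leavevmode
\begin{enumerate}
\item For $1\leq k\leq m$, the module generated by $\Delta_m\cdots\Delta_k$, under all permutations of its positions, has characteristic at least $h_m\cdots h_k$.
\item For $m\geq3$, the $S_n$-module generated by $\Delta_m\cdots\Delta_3\cdot\delta_{(2,1)}$ has characteristic at least $h_m\cdots h_3\,e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take new letters $z_1,z_2,\dots$, give $z_i$ degree $i^2$, and let the degree of a word be the sum of the degrees of its letters. Substitute $x_{ab}\mapsto z_{a+b-1}$ in every position. This substitution, and the projection onto any given degree, commute with permutations of positions. The image of $\Delta_r$ is
\[
\sum_{\sigma,\pi\in S_r}\sgn(\sigma\pi)\,z_{\sigma(1)+\pi(1)-1}\cdots z_{\sigma(r)+\pi(r)-1}.
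\]
In each term the $r$ indices have mean $r$. So the degree is at least $r^3$, with equality only when $\pi(i)=r+1-\sigma(i)$ for all $i$. These $r!$ terms all have the same sign, so the component of lowest degree is $\pm r!\,z_r^{\otimes r}$. Hence the module in (1) maps onto the module generated by $z_m^{\otimes m}\cdots z_k^{\otimes k}$, whose characteristic is $h_m\cdots h_k$.

For (2), change the substitution on the single letter $x_{21}$, sending it to a further new letter $y$ of degree $4$. The lowest component of the image of $\Delta_r$ is unchanged for $r\geq3$. The image of $\delta_{(2,1)}$ is the homogeneous tensor $\pm z_1\wedge z_2\wedge y$. So the module in (2) maps onto the module generated by
\[
z_m^{\otimes m}\cdots z_3^{\otimes3}\cdot(z_1\wedge z_2\wedge y).
\]
Different factors of this product involve different letters. Its translates by coset representatives of $S_m\times\dots\times S_3\times S_3$ therefore have disjoint supports, and they span an induced module with characteristic $h_m\cdots h_3\,e_3$.
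\end{proof}

For $m\geq2$, consider the band $D_m\setminus D_{m-2}$, which has $2m-1$ cells. Define a tensor $u_m$ from the rows and columns of this band in the same way that $w_m$ was defined from those of $D_m$. Let $U_m$ be the $S_{2m-1}$-module it generates. Since $\tau u_m=\iota u_m$, this module is $\tau$-stable. A partition of $2m-1$ with at most four parts has either one or three odd parts. Let $b_m^+$ be the sum of the $s_\nu$ over the partitions of the first kind, and $b_m^-$ the sum over those of the second kind.

The inequality $\ch U_m\geq b_m^++b_m^-$ is proved in \cite[Section 5]{OAI} by evaluating $u_m$ on matrices. We extract the action of $\tau$ from the same evaluation. For comparison, the two halves of $V_{(m,m-1)}^{\otimes2}$ are determined in \cite{BB}.

\begin{lemma}\label{lem:band}
For $m\geq2$ we have $\ch U_m^+\geq b_m^+$ and $\ch U_m^-\geq b_m^-$.
\end{lemma}

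\begin{proof}
Put $l=2m-1$, and order the band as $(1,m),(1,m-1),(2,m-1),\dots,(m,1)$. In this order,
\[
u_m=\pm(\xi_2\cdots\xi_2\cdot x_1)\otimes(x_1\cdot\xi_2\cdots\xi_2).
\]
Regard a $2\times2$ matrix $A$ as the linear form on $F$ that sends $x_{ab}$ to $A_{ba}$ for $a,b\leq2$ and kills the other letters. Let $\bar A$ be the adjugate of $A$. The coefficient matrix of $\xi_2$ is $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $JA^{\mathsf T}J=-\bar A$. Contracting indices along the band, we find that the value of $A_1\otimes\dots\otimes A_l$ on $u_m$ is
\[
\pm(A_1\bar A_2A_3\cdots\bar A_{l-1}A_l)_{11},
\]
with a sign depending only on $m$. The value on $\tau u_m$ is obtained by transposing every $A_i$. It is therefore $\pm(A_l\bar A_{l-1}\cdots\bar A_2A_1)_{11}$, with the same sign.

Choose matrices $q_1,q_2,q_3,q_4\in SL_2(\C)$ that multiply as the quaternions $1,\mathbf i,\mathbf j,\mathbf k$. Each is diagonalizable with nonzero eigenvalues. After a generic simultaneous conjugation, all four therefore have nonzero $(1,1)$-entry. For a word $c=(c_1,\dots,c_l)$ in $1,2,3,4$, put
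\[
\Pi(c)=q_{c_1}\bar q_{c_2}q_{c_3}\cdots q_{c_l}.
\]
We have $\bar q_1=q_1$ and $\bar q_a=-q_a$ for $a>1$. Thus $\Pi(c)$ is one of the matrices $\pm q_a$, and $\Pi(c)_{11}\neq0$. Moreover, $q_a\bar q_b=-q_b\bar q_a$ and $\bar q_aq_b=-\bar q_bq_a$ for $a\neq b$. So exchanging two adjacent distinct letters of $c$ changes the sign of $\Pi(c)$.

Define $L:F\to E$ by $L(x)=\sum_{a=1}^4q_a(x)x_a$. Let $\nu\vdash l$ have at most four parts, and place the factors of $v_\nu$ on consecutive intervals of the band. By the sign rule just proved, all words of $v_\nu$ make the same nonzero contribution to $\langle L^{\otimes l}u_m,v_\nu\rangle$. Hence this inner product is nonzero. The sign rule also shows that reversing a word of content $\nu$ multiplies $\Pi$ by
\[
\eta=(-1)^{\sum_{a<b}\nu_a\nu_b}.
\]
This is $1$ if $\nu$ has one odd part and $-1$ if it has three. We obtain
\[
\langle L^{\otimes l}(u_m+\eta\,\tau u_m),v_\nu\rangle=2\langle L^{\otimes l}u_m,v_\nu\rangle\neq0 .
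\]
The vector $u_m+\eta\,\tau u_m$ lies in the $\eta$-eigenspace of $U_m$, so Lemma~\ref{lem:detect}(1) gives the result.
\end{proof}

For $m=2$ the band is the whole diagram, and $u_2=w_2$. Comparing dimensions, we get
\begin{equation}\label{eq:two}
W_2=V_{(2,1)}\otimes V_{(2,1)},\qquad f_2^+=s_{(3)}+s_{(2,1)},\qquad f_2^-=s_{(1^3)}.
\end{equation}
Also $f_1^+=s_{(1)}$ and $f_1^-=0$. The next lemma says that the band quotient of \cite[Section 4]{OAI} is compatible with $\tau$. We identify the surviving words by the summation argument of \cite[Section 6]{Slo}.

\begin{lemma}\label{lem:cut}
For $m\geq3$ we have
\begin{align}
f_m^\pm&\geq h_mf_{m-1}^\pm,\label{eq:cut1}\\
f_m^\pm&\geq b_m^+f_{m-2}^\pm+b_m^-f_{m-2}^\mp.\label{eq:cut2}
\end{align}
\end{lemma}

\begin{proof}
Let $p\in\{1,2\}$. Call the letter $x_{ab}$ \emph{low} if $a,b\leq p$ and \emph{high} if $a,b>p$. Let $\pi$ be the projection of $F^{\otimes D_m}$ that keeps only the words in which every letter is low or high. It commutes with $S_n$ and with $\tau$.

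Consider a word of $w_m$ kept by $\pi$, and let $H$ be the set of its high positions. By the definitions of $v_R$ and $v_C$, the sets $H$ and $D_{m-p}$ have the same number of cells in each row and in each column. They therefore have the same size and the same sum of $i+j$ over their cells. Since $D_{m-p}$ consists of all cells with $i+j\leq m+1-p$, this forces $H=D_{m-p}$.

Once the high positions are fixed, each factor $\xi_r$ splits, up to sign, into an alternating tensor in the indices greater than $p$ and one in the remaining indices. Thus
\[
\pi w_m=\pm\,\widetilde w_{m-p}\cdot u .
\]
Here $\widetilde w_{m-p}$ is $w_{m-p}$ with all indices increased by $p$, while $u=x_{11}^{\otimes m}$ if $p=1$ and $u=u_m$ if $p=2$. Let $U$ be the module generated by $u$. Under the stabilizer $S_{n_{m-p}}\times S_{n-n_{m-p}}$ of $D_{m-p}$, the vector $\pi w_m$ generates the outer tensor product $W_{m-p}\boxtimes U$. Translates of this space by different cosets have different sets of high positions, so
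\[
\pi W_m\cong\Ind_{S_{n_{m-p}}\times S_{n-n_{m-p}}}^{S_n}(W_{m-p}\boxtimes U).
\]
Since $\tau(y\cdot z)=\tau y\cdot\tau z$, the flip acts on the right side through the flips of both factors. Taking eigenspaces gives \eqref{eq:cut1} for $p=1$ and, by Lemma~\ref{lem:band}, gives \eqref{eq:cut2} for $p=2$.
\end{proof}

\begin{lemma}\label{lem:inside}
For $m\geq3$ we have $M_2\otimes M_2'\subseteq W_m$.
\end{lemma}

\begin{proof}
The module $W_m$ contains
\[
\sum_{g\in Y_2}\sgn(g)\,gw_m=v_R\otimes v',\qquad\text{where } v'=\sum_{g\in Y_2}gv_C .
\]
Here $v_R\in M_2$ and $v'\in M_2'$. The word having $x_i$ throughout the $i$th row, for every $i$, is fixed by $Y_2$ and has coefficient $1$ in $v_C$. Hence $v'\neq0$.

The set $I_2$ is a translate of $D_2$. The transposition in its first row negates $v_R$. The transposition in its first column negates $v_C$ and commutes with $Y_2$, so it negates $v'$. A transposition has a one-dimensional $(-1)$-eigenspace on $V_{(2,1)}$. Therefore, under $S_{I_2}$-isomorphisms of $M_2$ and $M_2'$ with $V_{(2,1)}$, the vector $v_R\otimes v'$ becomes a nonzero multiple of $w_2$. By \eqref{eq:two}, it generates $M_2\otimes M_2'$.
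\end{proof}

We can now apply Proposition~\ref{prop:key} for the first time. The last inequality below is the dominated case of \cite[Section 3]{OAI}.

\begin{corollary}\label{cor:tall}
For $m\geq3$, both $f_m^+$ and $f_m^-$ are at least $h_3\,e_3e_4\cdots e_m$. Moreover, $\ch W_m\geq e_1e_2\cdots e_m$.
\end{corollary}

\begin{proof}
Let $N$ be the line spanned by $\Theta(\Delta_m\cdots\Delta_3\cdot\delta_{(2,1)})$. By \eqref{eq:MM} and Lemma~\ref{lem:sign}, it lies in $M_2\otimes M_2'$, and $S_{I_2}$ acts trivially on it. If $B_0\subseteq I_2$ has two elements, then $S_{B_0}$ acts on the image of $Q_{B_0}$ by the sign character. So $N$ is orthogonal to this image, that is, $Q_{B_0}N=0$.

By Lemma~\ref{lem:inside}, the module $X=\C[S_n]N$ lies in $W_m$. By Proposition~\ref{prop:key}, it embeds in both $W_m^+$ and $W_m^-$. Lemma~\ref{lem:hankel}(2) gives $\ch X\geq\omega(h_m\cdots h_3e_3)=h_3e_3\cdots e_m$.

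The module $W_m$ also contains $\Theta(\Delta_m\cdots\Delta_1)\in M_2\otimes M_2'$. The last assertion thus follows from Lemma~\ref{lem:hankel}(1).
\end{proof}

Our final ingredient concerns partitions with two rows or two columns. Let $c_{\alpha\beta}$ be the coefficient of $s_{\rho_m}$ in $s_\alpha s_\beta$. For $0\leq j\leq n/2$, define the following sums over $\alpha\vdash j$ and $\beta\vdash n-j$:
\[
a_j=\sum_{\alpha,\beta}\binom{c_{\alpha\beta}}{2},\qquad
d_j=\sum_{\alpha,\beta}c_{\alpha\beta}^2,\qquad
t_j=\sum_{\alpha=\alpha',\ \beta=\beta'}\epsilon_\alpha\epsilon_\beta\,c_{\alpha\beta}.
\]
Put $a_{-1}=d_{-1}=t_{-1}=0$.

\begin{lemma}\label{lem:count}
The multiplicity of $V_{(n-j,j)}$ in $\Lambda^2V$ is $a_j-a_{j-1}$. The multiplicity of $V_{(2^j,1^{n-2j})}$ in $(V\otimes V)^\pm$ is
\[
\tfrac12\big((d_j-d_{j-1})\pm(t_j-t_{j-1})\big).
\]
\end{lemma}

\begin{proof}
The restriction of $V$ to $S_j\times S_{n-j}$ is $\bigoplus C_{\alpha\beta}\otimes(V_\alpha\boxtimes V_\beta)$, where $\dim C_{\alpha\beta}=c_{\alpha\beta}$. The vectors of $V\otimes V$ fixed by this subgroup form the space $\bigoplus C_{\alpha\beta}\otimes C_{\alpha\beta}$. Since the invariant bilinear form on $V_\alpha\boxtimes V_\beta$ is symmetric, $\tau$ acts on each summand as the flip. Hence $\langle\ch\Lambda^2V,h_jh_{n-j}\rangle=a_j$.

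Similarly, the vectors on which the subgroup acts by the sign character form the space $\bigoplus C_{\alpha\beta}\otimes C_{\alpha'\beta'}$. This has dimension $d_j$, because $c_{\alpha'\beta'}=c_{\alpha\beta}$. The flip exchanges the summands indexed by $(\alpha,\beta)$ and $(\alpha',\beta')$. By Lemma~\ref{lem:sign}, its trace on a summand with $\alpha=\alpha'$ and $\beta=\beta'$ is $\epsilon_\alpha\epsilon_\beta c_{\alpha\beta}$. Hence $\langle\ch(V\otimes V)^\pm,e_je_{n-j}\rangle=(d_j\pm t_j)/2$.

Now use $s_{(n-j,j)}=h_jh_{n-j}-h_{j-1}h_{n-j+1}$ and its image under $\omega$.
\end{proof}

The cases $j\leq2$ are immediate from this lemma; compare \cite{BB}.

\begin{corollary}\label{cor:small}
Let $m\geq3$.
\begin{enumerate}
\item None of $V_{(n)}$, $V_{(n-1,1)}$ and $V_{(n-2,2)}$ occurs in $\Lambda^2V$.
\item The sign representation occurs only in $\Lambda^2V$ if $m\equiv2\pmod4$, and only in $\Sym^2V$ otherwise.
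\item Each of $V_{(2,1^{n-2})}$ and $V_{(2^2,1^{n-4})}$ occurs in both $\Sym^2V$ and $\Lambda^2V$. The first has multiplicity $m-1$ in $V\otimes V$.
\end{enumerate}
\end{corollary}

\begin{proof}
A horizontal or vertical strip that can be removed from $\rho_m$ is just a set of corners. The Pieri rule therefore gives
\[
a_0=a_1=a_2=0,\qquad d_0=1,\quad d_1=m,\quad d_2=m(m-1).
\]
We have $t_0=\epsilon_{\rho_m}=(-1)^{\lfloor m^2/4\rfloor}$, which is $-1$ exactly when $m\equiv2\pmod4$. The staircase has a corner on the diagonal exactly when $m$ is odd. So $t_1=t_0$ for odd $m$, and $t_1=0$ for even $m$. Finally $t_2=0$, as no partition of $2$ is self-conjugate. For $j=1,2$ we thus have $|t_j-t_{j-1}|\leq1<d_j-d_{j-1}$. All the assertions follow from Lemma~\ref{lem:count}.
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}\label{sec:cyclic}

Call a partition \emph{admissible} if it contains $(3,1,1)$ or has the form $(2,1,\dots,1)$. These are the partitions in Theorem~\ref{thm:cyclic}. Put $\Sigma(\lambda)=\lambda_1+\lambda_2+\lambda_3+\lambda_4$. The first of the next two lemmas shows that Corollary~\ref{cor:tall} covers the partitions whose top rows are short. The second reduces the other partitions to a smaller staircase.

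\begin{lemma}\label{lem:short}
Let $m\geq4$ and $\lambda\vdash n_m$. If $3\leq\lambda_1\leq m$ and $\Sigma(\lambda)\leq2m-1$, then $h_3\,e_3e_4\cdots e_m\geq s_\lambda$.
\end{lemma}

\begin{proof}
Since $2m-1<n_m$, the partition $\lambda$ has at least five rows, and so it contains $\kappa=(3,1,1,1)$. Let $\nu$ be the decreasing rearrangement of
\[
\lambda_1-3,\ \lambda_2-1,\ \lambda_3-1,\ \lambda_4-1,\ \lambda_5,\ \lambda_6,\dots
\]
Then $s_\kappa s_\nu\geq s_\lambda$ by Lemma~\ref{lem:LR}, and $h_3e_3\geq s_\kappa$. By \eqref{eq:young}, it is enough to prove that $\nu\trianglelefteq\gamma'$, where
\[
\gamma=(m,m-1,\dots,4),\qquad\gamma'=\big((m-3)^4,m-4,\dots,1\big).
\]

We have $\lambda_1-3\leq m-3$. From $2\lambda_2+2\leq2m-1$ we get $\lambda_2-1\leq m-3$. Also $\lambda_5\leq(2m-1)/4<m-2$. So every part of $\nu$ is at most $m-3$, which proves the $j$th dominance inequality for $j\leq4$. For $j\geq m$ the inequality is trivial, since $\gamma'$ has $m$ parts. For $5\leq j\leq m-1$ we have
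\[
\sum_{i\leq j}\nu_i\leq\sum_{i\leq j}\lambda_i\leq\frac{j(2m-1)}4,\qquad
\sum_{i\leq j}\gamma_i'=\frac{j(2m+1-j)}2-6 .
\]
The last expression exceeds $j(2m-1)/4$ by $j(2m+3-2j)/4-6$, which is at least $25/4-6>0$.
\end{proof}

\begin{lemma}\label{lem:long}
Let $m\geq5$, and let $\lambda\vdash n_m$ contain $(3,1,1)$. Suppose that either $p=1$ and $\lambda_1\geq m+1$, or $p=2$ and $\Sigma(\lambda)\geq2m$. Then $s_\kappa s_\beta\geq s_\lambda$ for some admissible $\kappa\vdash n_{m-p}$ and some partition $\beta$ with at most $p^2$ parts.
\end{lemma}

\begin{proof}
Put $n'=n_{m-p}$, so that $n'\geq m+1\geq6$. Let $\mu$ be the partition obtained by deleting the first $p^2$ parts of $\lambda$. Then $\mu\subseteq\lambda$, and the hypothesis says that $|\mu|\leq n'-1$. It suffices to find an admissible $\kappa\vdash n'$ with $\mu\subseteq\kappa\subseteq\lambda$. Indeed, every column of $\lambda/\kappa$ then has at most $p^2$ cells, and Lemma~\ref{lem:LR} supplies $\beta$.

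If the union of the diagrams $\mu$ and $(3,1,1)$ has at most $n'$ cells, enlarge it inside $\lambda$ to a partition $\kappa$ of $n'$.

Otherwise the union has at least $n'+1\geq7$ cells, and at least two cells of $(3,1,1)$ lie outside $\mu$. If $\mu$ contained $(2,1)$, these two cells would be $(1,3)$ and $(3,1)$. Then $\mu\subseteq(2,2)$, and the union would have at most six cells. So $\mu$ is a single row or a single column, necessarily of size $n'-1$.

It cannot be a row. For $p=1$ this is because $\lambda$ has at least three rows. For $p=2$ we would get $2m=\Sigma(\lambda)\geq4\lambda_5=4(n'-1)\geq4m$. Hence $\mu=(1^{n'-1})$, and we take $\kappa=(2,1^{n'-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
First let $\lambda=(2,1^{n-2})$. The coefficient of $s_\lambda$ in $e_1\cdots e_m$ is $m-1$. By Corollaries~\ref{cor:tall} and~\ref{cor:small}(3), the whole $V_\lambda$-isotypic component of $V\otimes V$ lies in $W_m$ (as also noted in \cite[Section 9.1]{Slo}), and $\tau$ has both eigenvalues on it.

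For partitions $\lambda$ containing $(3,1,1)$, we use induction on $m$.

\subsubsection*{Case 1: $m=3$.}
Here $\lambda$ is $(4,1,1)$, $(3,1,1,1)$ or $(3,2,1)$. The first two occur in $h_3e_3$, so Corollary~\ref{cor:tall} applies. For the third, \eqref{eq:cut2} gives $f_3^+\geq s_{(3,2)}s_{(1)}\geq s_{(3,2,1)}$ and $f_3^-\geq s_{(3,1,1)}s_{(1)}\geq s_{(3,2,1)}$.

\subsubsection*{Case 2: $m=4$.}
If $\Sigma(\lambda)\leq7$, then $\lambda$ has at least five rows and $\lambda_1\leq4$. So Lemma~\ref{lem:short} and Corollary~\ref{cor:tall} apply.

Suppose that $\Sigma(\lambda)\geq8$, and let $\ell$ be the number of rows of $\lambda$. Since $|\lambda|=10$ and $\lambda_1\geq3$, we have $3\leq\ell\leq6$ and $\lambda_5\leq1$. As $10$ is not a product of two integers greater than $2$, the diagram is not a rectangle. Let $i\leq\ell-2$ be the largest index with $\lambda_i>\lambda_\ell$. Removing the last cells of the rows $i$, $\ell-1$ and $\ell$ leaves a partition $\nu\vdash7$ with at most four parts.

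The three removed cells form a vertical strip, and they do not all lie in one column. Lemma~\ref{lem:LR} and \eqref{eq:two} therefore give both $f_2^-s_\nu\geq s_\lambda$ and $f_2^+s_\nu\geq s_\lambda$. Since $s_\nu$ is a term of $b_4^+$ or of $b_4^-$, inequality \eqref{eq:cut2} yields $f_4^+\geq s_\lambda$ and $f_4^-\geq s_\lambda$.

\subsubsection*{Case 3: $m\geq5$.}
If $\lambda_1\leq m$ and $\Sigma(\lambda)\leq2m-1$, use Lemma~\ref{lem:short} and Corollary~\ref{cor:tall}. Otherwise Lemma~\ref{lem:long} applies with $p=1$ or $p=2$, and gives $\kappa$ and $\beta$. As $m-p\geq3$, the induction hypothesis shows that $s_\kappa$ occurs in both $f_{m-p}^+$ and $f_{m-p}^-$. If $p=1$, then $s_\beta=h_m$ and we apply \eqref{eq:cut1}. If $p=2$, then $s_\beta$ is a term of $b_m^+$ or of $b_m^-$ and we apply \eqref{eq:cut2}. In either case, both $f_m^+$ and $f_m^-$ are at least $s_\kappa s_\beta\geq s_\lambda$.
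\end{proof}

\section{Proof of Theorems~\ref{thm:sym} and~\ref{thm:alt}}\label{sec:main}

Only partitions with at most two rows or at most two columns remain. The first lemma deals with $m=3,4$. The second transfers the information for $m=3$ to every $m\geq5$.

\begin{lemma}\label{lem:34}\leavevmode
\begin{enumerate}
\item For $m=3$, the representation $V_{(3,3)}$ occurs in $\Lambda^2V$. The representation $V_{(2,2,2)}$ occurs exactly twice in $\Sym^2V$ and does not occur in $\Lambda^2V$.
\item For $m=4$ and $3\leq j\leq5$, the representation $V_{(10-j,j)}$ occurs in $\Lambda^2V$, and $V_{(2^j,1^{10-2j})}$ occurs in both $\Sym^2V$ and $\Lambda^2V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute the sums in Lemma~\ref{lem:count} from $s_{\rho_m/\alpha}=\sum_\beta c_{\alpha\beta}s_\beta$, omitting commas from partitions. Recall that $(a_2,d_2,t_2)=(0,m(m-1),0)$.

For $m=3$ we have $s_{321/3}=s_{321/111}=s_{21}$ and $s_{321/21}=s_3+2s_{21}+s_{111}$. Thus $(a_3,d_3,t_3)=(1,8,2)$, which proves (1).

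For $m=4$, put
\begin{align*}
\phi_7&=s_{421}+s_{331}+s_{322}+s_{3211},\\
\phi_6&=s_{42}+s_{411}+s_{33}+s_{3111}+s_{222}+s_{2211},\\
\phi_5&=s_{32}+s_{311}+s_{221}.
\end{align*}
The Littlewood--Richardson rule gives the following table, which lists every $\alpha\subseteq\rho_4$ of size $3$, $4$ or $5$.
\[
\begin{array}{c|l|l|c}
j&\alpha&s_{4321/\alpha}&(a_j,d_j,t_j)\\ \hline
3&3,\ 111&\phi_7&(4,27,1)\\
&21&2\phi_7+s_{43}+s_{4111}+s_{2221}&\\ \hline
4&4,\ 1111&s_{321}&(7,42,-2)\\
&31,\ 211&3s_{321}+\phi_6&\\
&22&2s_{321}+\phi_6&\\ \hline
5&41,\ 2111&\phi_5&(9,48,2)\\
&32,\ 311,\ 221&2\phi_5+s_{41}+s_{2111}&
\end{array}
\]
Hence $V_{(7,3)}$, $V_{(6,4)}$ and $V_{(5,5)}$ have multiplicities $4,3,2$ in $\Lambda^2V$. The representations $V_{(2^3,1^4)}$, $V_{(2^4,1^2)}$ and $V_{(2^5)}$ have multiplicities $8,6,5$ in $\Sym^2V$ and $7,9,1$ in $\Lambda^2V$.
\end{proof}

\begin{lemma}\label{lem:twolines}
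Let $m\geq5$ and $3\leq j\leq n/2$. Then $V_{(n-j,j)}$ occurs in $\Lambda^2V$, and $V_{(2^j,1^{n-2j})}$ occurs in both $\Sym^2V$ and $\Lambda^2V$.
\end{lemma}

\begin{proof}
We first prove the following statement.
\begin{itemize}
\item[$(*)$] If $Z\subseteq M_3\otimes M_3$ is an $S_{I_3}$-submodule isomorphic to $V_{(3,3)}$, then $\C[S_n]Z$ contains $V_{(n-j,j)}$.
\end{itemize}
By \eqref{eq:MM}, we have $Z=\Delta_m\cdots\Delta_4\cdot Z_2$, where $Z_2$ is a copy of $V_{(3,3)}$ in $V_{\rho_3}\otimes V_{\rho_3}$. The partition $\mu=(n-j-3,j-3)$ of $n-6$ satisfies $\mu_1\geq\lceil(n-6)/2\rceil\geq m$, because $m\geq5$. So $\mu$ dominates $(m,m-1,\dots,4)$. By Lemma~\ref{lem:hankel}(1) and \eqref{eq:young}, the $S_{n-6}$-module $Z_1$ generated by $\Delta_m\cdots\Delta_4$ contains $V_\mu$. Since $Z_1\cdot Z_2\subseteq\C[S_n]Z$, statement $(*)$ follows from Lemma~\ref{lem:detect}(2).

By Lemma~\ref{lem:34}(1), we may choose $Z_2$ inside $\Lambda^2V_{\rho_3}$. Each $\Delta_r$ is fixed by $\tau$, so in that case $\C[S_n]Z\subseteq\Lambda^2V$. This proves the first assertion.

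For the second assertion we use Proposition~\ref{prop:key} with $k=3$. For each three-element subset $B_0$ of $I_3$, the projection $Q_{B_0}$ preserves $M_3\otimes M_3'$. Let $K$ be the sum of the spaces $Q_{B_0}(M_3\otimes M_3')$. By the Pieri rule, each of these spaces is isomorphic to $\sgn\boxtimes(V_{(2,1)}\otimes V_{(2,1)})$ as a module for $S_{B_0}\times S_{I_3\setminus B_0}$. They are permuted transitively by $S_{I_3}$. So $K$ is a quotient of the corresponding induced module, and
\[
\ch K\leq e_3\,\big(s_{(3)}+s_{(2,1)}+s_{(1^3)}\big).
\]
The right side contains $s_{(2,2,2)}$ exactly once. By Lemma~\ref{lem:34}(1), the module $M_3\otimes M_3'$ contains $V_{(2,2,2)}$ twice. Hence it has a submodule $N\cong V_{(2,2,2)}$ orthogonal to $K$. This means that $Q_{B_0}N=0$ for every $B_0$.

By Proposition~\ref{prop:key}, the module $X=\C[S_n]N$ embeds in both $\Sym^2V$ and $\Lambda^2V$. Now $\Theta^{-1}N$ is a copy of $V_{(3,3)}$ in $M_3\otimes M_3$, and it generates $\Theta^{-1}X$. By $(*)$, the module $\Theta^{-1}X$ contains $V_{(n-j,j)}$. Therefore $X$ contains $V_{(2^j,1^{n-2j})}$.
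\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sym} and~\ref{thm:alt}]
If $\lambda$ has at least three rows and at least three columns, then $V_\lambda$ occurs in both squares by Theorem~\ref{thm:cyclic}.

Let $\lambda=(n-j,j)$. By \eqref{eq:two} and \eqref{eq:cut1}, we have $f_m^+\geq h_1h_2\cdots h_m$. Since $\lambda_1\geq n/2\geq m$, the partition $\lambda$ dominates $\rho_m$. So $V_\lambda$ occurs in $\Sym^2V$. For $j\leq2$ it does not occur in $\Lambda^2V$, by Corollary~\ref{cor:small}(1). For $j\geq3$ it does, by Lemmas~\ref{lem:34} and~\ref{lem:twolines}.

Finally let $\lambda=(2^j,1^{n-2j})$. Corollary~\ref{cor:small} settles $j\leq2$ and gives the exceptions involving $(1^n)$. For $j\geq3$, Lemmas~\ref{lem:34} and~\ref{lem:twolines} show that $V_\lambda$ occurs in both squares, unless $m=3$. In that case $\lambda=(2,2,2)$, and $V_\lambda$ occurs only in the symmetric square.
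\end{proof}

\end{document}
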